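# Complete Roton Softening and Stripe Order of Bose Condensates in a Shaken Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that lattice shaking alone can close the roton gap of a spinless Bose condensate with fixed repulsive contact interactions. When a deep lattice is shaken at half its band gap, the roton energy at weak coupling is $\mu(2-3r)(2-r)/[(2+3r)(2+r)]$. Here $\mu$ is the chemical potential and $r$ is the ratio of $p$- to $s$-orbital populations, which is set by the shaking frequency. The roton energy and the critical velocity in one direction vanish at $r=2/3$, while the maxon energy and sound speed remain finite. For $2/3<r<2$ the condensate forms stripes. We derive the effective Hamiltonian in the deep-lattice limit and establish both of its mean-field phases by energy bounds that are uniform in the system size.

---

Landau introduced the roton as a minimum in the excitation spectrum of superfluid helium at finite momentum [1]. Its energy $\Delta_r$ limits the speed of frictionless flow and measures the cost of a periodic density modulation. A roton that softens to zero energy therefore signals crystalline order [2].

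Ha, Clark, Parker, Anderson and Chin observed a roton-maxon spectrum in a condensate shaken near the $s$–$p$ transition of a one-dimensional (1D) lattice [3]. The drive produces a double-well dispersion [4], and the roton is an excitation into the empty well. Their Bogoliubov model gives $\Delta_r\approx\mu$ and admits no negative excitation energy. They varied $\Delta_r$ by a factor of 3 through the scattering length, a method that removes the gap only by removing the interactions. Zheng *et al.* likewise found that interactions in this system always select a single well, so that no stripes form [5]. Later experiments have used the same one-photon resonance to study discontinuous transitions and molecular condensates [6,7].

Soft rotons are known in dipolar gases [8] and in spin-orbit coupled condensates [9,10]. In the latter, the two wells carry different spinors, which can favor a stripe phase [11–14]. This mechanism has been studied in Raman lattices [15] and realized with Raman-coupled orbitals of a superlattice [16]; see Ref. [17] for a review. Separately, two-photon shaking is known to produce an $s$–$p$ coupling that is odd in quasimomentum [18,19], and has been used to create topological bands for fermions [20]. We borrow both ideas.

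In this Letter, we show that the sinusoidally shaken lattice of Ref. [3], operated at the two-photon resonance, allows $\Delta_r/\mu$ to be tuned from near 1 to 0 without spin states, additional beams or long-range forces. We obtain the tunneling amplitudes and the roton energy in closed form, and we determine the ground state on both sides of the closing without a variational ansatz. As in Ref. [3], interactions are treated in Gross-Pitaevskii and Bogoliubov theory.

We consider the potential $V\sin^2[k_L(x-x_0)]$ with $x_0=(\Delta x/2)\cos\omega t$, period $d=\pi/k_L$ and frozen transverse motion. We set $\hbar=1$ and measure quasimomenta in units of $1/d$. The on-site frequency is $\omega_0=2\sqrt{VE_R}$, where $E_R=k_L^2/2m$. When $2\omega$ is close to the $s$–$p$ splitting and $V\gg E_R$, the amplitudes $a_j$ and $b_j$ of the driven $s$ and $p$ orbitals are governed by

$$
\begin{aligned}
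H=\sum_j\Big\{&\big[-\kappa_s a_j^*a_{j+1}+\kappa_p b_j^*b_{j+1}+\kappa(a_j^*b_{j+1}-b_j^*a_{j+1})+\text{c.c.}\big]\\
&+\delta|b_j|^2+\frac{g_s}{2}|a_j|^4+\frac{g_p}{2}|b_j|^4+2g_{sp}|a_j|^2|b_j|^2\Big\}.
\end{aligned}\tag{1}
$$

Here $\delta$ is the two-photon detuning and $g_s:g_p:g_{sp}=1:\tfrac34:\tfrac12$. The form of the hopping is that of Refs. [18,19]. At the amplitudes we need, virtual excitation of higher bands changes its coefficients at leading order. Including this effect (see Supplemental Material), we find

$$
\kappa_{s,p}=J_{s,p}\,\mathcal J_0(K),\qquad \kappa=\sqrt{J_sJ_p}\,\mathcal J_2(K),\qquad
K=\frac{m\omega d\,\Delta x}{2\cos(\pi\omega/2\omega_0)},\tag{2}
$$

where $J_s,J_p>0$ are the static tunneling energies and $\mathcal J_l$ are Bessel functions.

Let the condensate have $n=n_s+n_p$ atoms per site. For every $r=n_p/n_s>0$ there is a detuning, given in Eq. (S7), at which the plane wave

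$$
(a_j,b_j)=(\sqrt{n_s},\,i\sqrt{n_p})\,e^{ikj},\qquad \cot k=\frac{\kappa_s-\kappa_p r}{2\kappa\sqrt r},\qquad 0<k<\pi,\tag{3}
$$

is stationary. It occupies one of two degenerate minima at $\pm k$ whenever $\kappa^2>\kappa_s\kappa_p$. By Eq. (2), this holds with $\kappa>0$ for $1.85<K<3.83$. The frequency and amplitude of the drive thus control $r$ and $k$. We exclude the commensurate value $k=\pi/2$, where umklapp scattering mixes the wells.

The roton lies near $p_r=-2k$, reduced to the first Brillouin zone. At fixed hopping parameters and $r$, its energy is $\Delta_r=\Delta+O(\mu^2/\kappa)$, where

$$
n\mu=g_sn_s^2+g_pn_p^2+4g_{sp}n_sn_p,\qquad n\Delta=g_sn_s^2+g_pn_p^2-4g_{sp}n_sn_p.\tag{4}
$$

With the deep-lattice couplings this gives our main result,

$$
\boxed{\ \frac{\Delta_r}{\mu}=\frac{(2-3r)(2-r)}{(2+3r)(2+r)}+O(\mu/\kappa).\ }\tag{5}
$$

The value $\Delta_r=\mu$ is recovered for small $r$. The gap closes when 40% of the atoms occupy the $p$ orbital, and it reopens at 67%.

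The minus sign in Eq. (4) comes from micromotion. An $s$–$p$ superposition sloshes within each site. At the one-photon resonance, atoms in both wells slosh together, and a roton pays the full exchange energy $\mu$. At the two-photon resonance they slosh in antiphase and partly avoid each other. The saving can exceed the exchange energy precisely when $4g_{sp}^2>g_sg_p$. A plain sinusoidal lattice meets this condition, because $4g_{sp}^2/g_sg_p\to4/3$.

For a probe with wave numbers in the first zone, the Landau critical velocities at weak coupling are

$$
v_c^{\rm roton}\simeq\Delta_r/|p_r|,\qquad v_c^{\rm nonroton}\simeq\sqrt{\mu/m^*}.\tag{6}
$$

The effective mass $m^*$ is regular at $r=2/3$. The first velocity can therefore be brought to zero while the second stays finite.

We next determine the ground state of Eq. (1). Take a ring of $M$ sites with $kM\in2\pi\mathbb Z$ and $nM$ atoms. Define

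$$
w=\frac{\kappa\sqrt{n_sn_p}}{\sin k}-\frac{|\kappa_sn_s+\kappa_pn_p|}{2}>0,\qquad
\eta=\frac{n\mu}{w},\qquad \gamma=\frac{n\beta^2\Lambda^2}{2w\sin^4k},\tag{7}
$$

with $n\beta=g_sn_s^2-g_pn_p^2$ and $\Lambda^2=1+2g_{sp}n_sn_p/\min(g_sn_s^2,g_pn_p^2)$. Thus $\eta=O(\mu/\kappa)$ and $\gamma=O(\mu^2/\kappa)$. The following statements hold for any real parameters with $\kappa>0$, $\kappa^2>\kappa_s\kappa_p$, positive couplings and $4g_{sp}^2>g_sg_p$. They do not rely on the values in Eq. (2).

**(i)** If $\Delta>\gamma$, the plane waves at $\pm k$ are the only minimizers of $H$, up to a global phase. Every excitation with nonzero momentum has positive energy.

**(ii)** If $\Delta<0$, the plane wave is energetically unstable at every interaction strength. The stripe

$$
a_j=\sqrt{2n_s}\cos(kj+\alpha),\qquad b_j=-\sqrt{2n_p}\sin(kj+\alpha)\tag{8}
$$

lies below it by $|\Delta|/4$ per atom. Moreover, for small $\eta$ the orbital imbalance $\sigma_j=|a_j|^2/2n_s-|b_j|^2/2n_p$ of every minimizer obeys

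$$
\langle\sigma_j\sigma_{j+l}\rangle=\tfrac12\cos 2kl+O(\sqrt\eta+|l|\eta).\tag{9}
$$

The brackets denote an average over sites, and the error bound is independent of $M$.

These statements confine the transition to $0\le\Delta\le\gamma$. Beyond it, the ground state is a phase-coherent stripe on all scales $l\ll1/\eta$; we do not prove strict periodicity at larger distances. In Eq. (8) each orbital population is fully modulated. The total site occupation has contrast $|1-r|/(1+r)$, which equals $1/5$ and $1/3$ at the two ends of the stripe window. At leading order the stripe has two sound modes, as does the spin-orbit coupled supersolid [21].

The scheme requires small energy scales. At $V=20E_R$, the tabulated Mathieu bandwidths [22] give $J_s\approx0.0025E_R$ and $J_p\approx0.060E_R$. In a 1064 nm lattice, $K\approx2.4$ then corresponds to $\Delta x\approx80$ nm, with $\kappa\approx h\times7$ Hz for cesium and $h\times130$ Hz for $^7$Li. These numbers indicate only the scale. Equations (1) and (2) are asymptotic, and at this depth tunneling into higher bands still distorts the dispersion. We have not calculated this distortion or the heating rate, which depends on the transverse confinement [23]. "Ground state" always refers to the effective Hamiltonian.

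In conclusion, the relation $\Delta_r\approx\mu$ and the absence of stripes are properties of the one-photon resonance and do not hold for shaken lattices in general. At half the frequency, the same potential gives a roton that softens completely at fixed scattering length, followed by a stripe phase. The Bragg and speckle probes of Ref. [3] could test Eqs. (5) and (6).

## Supplemental Material

### Tunneling in the Deep Shaken Lattice

In the lattice frame an atom feels the potential $V\sin^2k_Lx-F(t)x$, with $F=F_0\cos\omega t$ and $F_0=m\omega^2\Delta x/2$. We expand in

$$
\varepsilon=\sqrt{E_R/V}=(k_L\ell)^2,\qquad \ell=(m\omega_0)^{-1/2},
$$

at fixed $F_0d/\omega$ and $\omega/\omega_0<1$. The derivation combines imaginary-time tunneling in an ac field [24] with Herring's surface formula [25].

Let $\chi_\nu(x)$ be the static orbitals of the well at $x=0$, with $\nu=0,1$ for $s,p$, chosen positive under the right barrier. In the harmonic part of the well the driven orbitals are $\chi_\nu(x-\xi)e^{im\dot\xi x}$, up to a common phase, where

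$$
\xi=\frac{F_0\cos\omega t}{m(\omega_0^2-\omega^2)}=O(\varepsilon d).\tag{S1}
$$

The symmetry $x\to-x$, $t\to t+\pi/\omega$ forbids an on-site two-photon coupling between them.

All other levels are off resonance by at least the anharmonicity, about $E_R$. The allowed four-photon couplings $\nu\to\nu+2$ are of order $V(k_L\xi)^4(k_L\ell)^2\sim\varepsilon^3E_R$, and intersite couplings are exponentially small. Escape over the barrier needs of order $1/\varepsilon$ photons and lies beyond all orders of the expansion. Two driven orbitals per site therefore suffice.

Under the barrier we write the driven orbital as $\chi_\nu e^{S(x,t)}$. There $-\chi_\nu'/m\chi_\nu\simeq v(x)=(\omega_0/k_L)\sin k_Lx$. Dropping terms of order $E_R\sim\varepsilon\omega_0$, the Schrödinger equation becomes

$$
(\partial_\tau-i\partial_t)S=F(t)\,x(\tau),\qquad \tau=\int_{d/2}^x\frac{dx'}{v(x')}.
$$

The path satisfies $dx/d\tau=(\omega_0/k_L)\,\mathrm{sech}\,\omega_0\tau$. The required solution is

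$$
S=\int_{-\infty}^{\tau}F\big(t+i(\tau-\tau')\big)\,x(\tau')\,d\tau'.\tag{S2}
$$

The integral converges because $\omega<\omega_0$. For $x\ll d$ it equals $m(\omega_0\xi+i\dot\xi)x$, which matches the displaced orbital.

Let $S_b$ be its value at the barrier top, $\tau=0$. We integrate by parts and use $\int_0^\infty\cosh\omega\tau\,\mathrm{sech}\,\omega_0\tau\,d\tau=(\pi/2\omega_0)\sec(\pi\omega/2\omega_0)$ to obtain

$$
\mathrm{Im}\,S_b=F_0\sin\omega t\int_{-\infty}^0x\sinh\omega\tau\,d\tau
=\frac{F_0d}{2\omega}\Big(1-\sec\frac{\pi\omega}{2\omega_0}\Big)\sin\omega t.\tag{S3}
$$

The orbitals of the next well carry the extra phase $e^{iA}$, with $A=(F_0d/\omega)\sin\omega t$. Since reflection reverses the force, their tails at $x=d/2$ are $(-1)^\nu\chi_\nu(d/2)e^{iA-S_b}$.

We multiply each orbital by $e^{-2i\nu\omega t}$, so that the two quasienergies differ by $\delta$, and call the result $\phi_{\nu,j}$. Green's identity on one cell, averaged over a period, gives the hopping element as a Wronskian at $x=d/2$:

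$$
H_{\nu0,\nu'1}=\frac1{2m}\,\overline{\partial_x\phi_{\nu,0}^*\,\phi_{\nu',1}-\phi_{\nu,0}^*\,\partial_x\phi_{\nu',1}}
\simeq-v(d/2)\,\overline{\phi_{\nu,0}^*\phi_{\nu',1}}.
$$

Without the drive this identifies $J_\nu=v(d/2)\chi_\nu(d/2)^2$. With the drive, $\mathrm{Re}\,S_b$ cancels and $A-2\,\mathrm{Im}\,S_b=K\sin\omega t$. Hence

$$
H_{\nu0,\nu'1}=-(-1)^{\nu'}\sqrt{J_\nu J_{\nu'}}\,\big[\mathcal J_{2(\nu'-\nu)}(K)+O(\varepsilon)\big],\tag{S4}
$$

which is Eq. (2). Because $J_p/J_s\simeq8/\varepsilon$, values of $k$ well inside $(0,\pi)$ at $r\sim1$ occur near the zero $K\approx2.405$ of $\mathcal J_0$.

Two limits check the secant factor in $\kappa_s$. For $\omega\ll\omega_0$ we recover the usual Bessel renormalization [26]. For weak driving near $\omega_0$, the correction $-J_sK^2/4$ becomes $-J_pF_0^2\ell^2/[8(\omega_0-\omega)^2]$. This is $-J_p$ times the admixed $p$ population, as perturbation theory requires.

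### Interaction Parameters

We assume $\mu\ll E_R$, so that collisions into other orbitals are off resonance. The displacement (S1) is common to both orbitals and drops out of the contact interaction. Averaging $|a\chi_0+b\chi_1e^{-2i\omega t}|^4$ over time gives the quartic terms in Eq. (1), with

$$
g_s:g_p:g_{sp}=\int\chi_0^4:\int\chi_1^4:\int\chi_0^2\chi_1^2.
$$

Harmonic orbitals give $1:\tfrac34:\tfrac12$.

The stripe condition is insensitive to anharmonicity. With $y=x/\ell$, the quartic part of the potential is $-\varepsilon\omega_0y^4/6$. To first order it multiplies $\chi_0^2$ by $1+\varepsilon(y^4+3y^2)/12$ and $\chi_1^2$ by $1+\varepsilon(y^4+5y^2)/12$, apart from normalization. The normalizations cancel in the ratio

$$
\frac{4g_{sp}^2}{g_sg_p}=\frac43\Big[1-\frac\varepsilon4+o(\varepsilon)\Big],\tag{S5}
$$

whose first two terms give 1.26 at $V=20E_R$.

### Exact Form of the Energy

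From here on we work with Eq. (1). Write $a_j=\sqrt{n_s}X_j$, $b_j=-\sqrt{n_p}Y_j$ and $Z_j=(X_j,Y_j)^T$. Let $R_\theta$ be the counterclockwise rotation matrix, and define

$$
Q_j=R_{-k/2}Z_{j+1}-R_{k/2}Z_j,\qquad T=\big\langle w_1|Q_{j,1}|^2+w_2|Q_{j,2}|^2\big\rangle,
$$

$$
w_{1,2}=\frac{\kappa\sqrt{n_sn_p}}{\sin k}\pm\frac{\kappa_sn_s+\kappa_pn_p}{2}.\tag{S6}
$$

Equation (3) gives $(w_1+w_2)\cos k=\kappa_sn_s-\kappa_pn_p$ and $w_1w_2=n_sn_p(\kappa^2-\kappa_s\kappa_p)$. Both weights are therefore positive, and the smaller one is $w$.

With $c=\cos(k/2)$ and $s=\sin(k/2)$, the intersite coefficients in $T$ are

$$
\begin{aligned}
X_j^*X_{j+1}:&\quad -w_1c^2+w_2s^2=-\kappa_sn_s,\\
Y_j^*Y_{j+1}:&\quad w_1s^2-w_2c^2=\kappa_pn_p,\\
Y_j^*X_{j+1}-X_j^*Y_{j+1}:&\quad (w_1+w_2)cs=\kappa\sqrt{n_sn_p}.
\end{aligned}
$$

They reproduce the hopping in Eq. (1). The on-site cross terms cancel around the ring. The remaining terms are $e_s|a_j|^2+e_p|b_j|^2$, where

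$$
e_s=2\kappa\sqrt r\sin k+2\kappa_s\cos k,\qquad e_p=\frac{2\kappa\sin k}{\sqrt r}-2\kappa_p\cos k.
$$

We now expand the interaction about $|a_j|^2=n_s$, $|b_j|^2=n_p$ and choose

$$
\delta=e_p-e_s+(g_sn_s+2g_{sp}n_p)-(g_pn_p+2g_{sp}n_s).\tag{S7}
$$

The terms linear in the populations then combine into a multiple of the atom number. At fixed atom number, the energy per site relative to the plane wave is exactly

$$
\mathcal E=T+\langle U\rangle,\qquad U=\frac n2\big(\mu\rho^2+2\beta\rho\sigma+\Delta\sigma^2\big),\tag{S8}
$$

with $\rho=(|X|^2+|Y|^2)/2-1$ and $\sigma=(|X|^2-|Y|^2)/2$. The two plane waves are $Z_j=e^{\pm ikj}(1,\mp i)^T$. For them $Q$, $\rho$ and $\sigma$ all vanish, so they are stationary.

### Bogoliubov Spectrum

In the basis $(a,b/i)$, the quadratic form $T$ has the Bloch matrix

$$
L(q)=\begin{pmatrix}e_s-2\kappa_s\cos q&-2\kappa\sin q\\-2\kappa\sin q&e_p+2\kappa_p\cos q\end{pmatrix}\ge0.
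$$

Using Eq. (3), its determinant is

$$
\det L(q)=4(\kappa^2-\kappa_s\kappa_p)(\cos q-\cos k)^2.\tag{S9}
$$

The lower band thus vanishes only at $q=\pm k$, where its eigenvectors are $f_\pm=(\sqrt{n_s},\pm\sqrt{n_p})^T/\sqrt n$. Linearizing the equations of motion about Eq. (3) gives

$$
\begin{pmatrix}L(k+p)+G&G\\G&L(k-p)+G\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix}=E\begin{pmatrix}u\\-v\end{pmatrix},\qquad
G=\begin{pmatrix}g_sn_s&2g_{sp}\sqrt{n_sn_p}\\2g_{sp}\sqrt{n_sn_p}&g_pn_p\end{pmatrix}.\tag{S10}
$$

At weak coupling we may project onto the lower band of $L$, as is done for spin-orbit coupling [14]. If this band has energy $\lambda(q)$ and real unit eigenvector $f(q)$, then

$$
E(p)=\frac{A_+-A_-}{2}+\sqrt{\Big(\frac{A_++A_-}{2}\Big)^2-B^2},\tag{S11}
$$

with $A_\pm=\lambda(k\pm p)+f(k\pm p)^TGf(k\pm p)$ and $B=f(k+p)^TGf(k-p)$. Replacing all three matrix elements of $G$ by $\mu$ gives the spectrum of Ref. [3].

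#### Sound speed, maxon, and roton gap

Near $q=k$ we have $\lambda\simeq\det L/\mathrm{tr}\,L$, so that

$$
\frac1{m^*}=\frac{4(\kappa^2-\kappa_s\kappa_p)\sqrt r\,\sin k}{\kappa(1+r)}.\tag{S12}
$$

Since $f_+^TGf_+=\mu$, the sound speed is $\sqrt{\mu/m^*}$ at leading order. The maxon energy equals the barrier of $\lambda$ between the wells, up to $O(\mu)$. This barrier is positive by Eq. (S9).

At $p=p_r$ the hole block contains $L(3k)$, which is invertible for $k\ne\pi/2$. For $G=0$, Eq. (S10) therefore has a simple zero eigenvalue with $(u,v)=(f_-,0)$. Nondegenerate perturbation theory gives

$$
E(p_r)=f_-^TGf_-+O(\mu^2/\kappa)=\Delta+O(\mu^2/\kappa).
$$

The minimum is displaced from $p_r$ by $O(\mu/\kappa)$, which changes its energy only at second order. This establishes Eqs. (4) and (5). For a momentum-independent $s$–$p$ coupling one has $f_-=f_+$, and the same calculation returns $\Delta_r\simeq\mu$.

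#### Critical velocities

We minimize $E(p)/|p|$ over each half of the first zone, for $\Delta_r\ge0$. On the side without the roton, the phase velocity is of order $\kappa$ away from $p=0$. Near $p=0$ the spectrum has the ordinary Bogoliubov form at leading order, so the minimum is the sound speed, of order $\sqrt{\mu\kappa}$. On the other side the roton gives the smaller value $\Delta_r/|p_r|$, which is at most of order $\mu$. This yields Eq. (6).

### Ground States

Let $D^2=\langle|Z_{j+1}-R_kZ_j|^2\rangle$, so that $T\ge wD^2$. We write $\|\cdot\|$ for the root mean square over sites.

We first reduce the problem to bounded fields. Put $G_1=g_sn_s^2$, $G_2=g_pn_p^2$ and $G_3=2g_{sp}n_sn_p$. Along a ray $(|X|^2,|Y|^2)=y(u_1,u_2)$ with $u_1+u_2=1$, the function $U$ is a convex quadratic in $y=|Z|^2$. Its minimum is at

$$
y_0=\frac{(G_1+G_3)u_1^2+(G_1+G_2+2G_3)u_1u_2+(G_2+G_3)u_2^2}{G_1u_1^2+2G_3u_1u_2+G_2u_2^2}.
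$$

Comparing coefficients and using $G_3^2>G_1G_2$ shows that $y_0\le\Lambda^2$ and $\Lambda^2>2$. The truncation $Z\to Z\min(1,\Lambda/|Z|)$ therefore does not raise $U$. It does not raise $D$ either, because projection onto a ball is a contraction and commutes with $R_k$. In the lower bounds below, all quantities on the right refer to the truncated field.

Next define $\zeta=\sigma+i\,\mathrm{Re}(X^*Y)$. The rotation $R_k$ leaves $\rho$ unchanged and multiplies $\zeta$ by $e^{2ik}$. Both $1+\rho$ and $\mathrm{Re}(e^{i\theta}\zeta)$ have the form $Z^\dagger PZ/2$ with $P$ Hermitian of norm 1. Hence, for $|Z|\le\Lambda$,

$$
\|\rho_{j+1}-\rho_j\|\le\Lambda D,\qquad\|\zeta_{j+1}-e^{2ik}\zeta_j\|\le\Lambda D.\tag{S13}
$$

#### Plane-wave phase: proof of (i)

By Eq. (S13), the sequences

$$
h_j=\sigma_{j+1}+\sigma_{j-1}-2\sigma_j\cos2k,\qquad h'_j=\rho_{j+1}+\rho_{j-1}-2\rho_j
$$

have norm at most $2\Lambda D$. For the first, note that $h_j=\mathrm{Re}(z_j-e^{-2ik}z_{j-1})$ with $z_j=\zeta_{j+1}-e^{2ik}\zeta_j$. Summation by parts gives $\langle\rho h\rangle-\langle h'\sigma\rangle=4\sin^2k\,\langle\rho\sigma\rangle$. Therefore

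$$
n|\beta\langle\rho\sigma\rangle|\le\frac{n|\beta|\Lambda D}{2\sin^2k}\big(\|\rho\|+\|\sigma\|\big)
\le\frac w2D^2+\frac{n\gamma}{2}\big(\|\rho\|^2+\|\sigma\|^2\big).
$$

Inserting this into Eq. (S8), we obtain

$$
\mathcal E\ge\frac w2D^2+\frac n2\Big[(\mu-\gamma)\|\rho\|^2+(\Delta-\gamma)\|\sigma\|^2\Big].\tag{S14}
$$

Since $\mu>\Delta>\gamma$, we have $\mathcal E\ge0$, and equality requires $D=\rho=\sigma=0$. In that case $|Z|^2=2<\Lambda^2$, so no site was truncated. Also $\mathrm{Re}(e^{2ikj}\zeta_0)=0$ for all $j$, which forces $\zeta_0=0$ because $\sin2k\neq0$. Thus $Z_0=e^{i\theta}(1,\mp i)^T$ and $Z_j=e^{\pm ikj}Z_0$.

Expanding Eq. (S14) to second order about the plane wave shows that the Hessian of $\mathcal E$ vanishes only along the global phase. The matrix in Eq. (S10) is then positive definite for $p\ne0$, so the excitation energies are real and positive. ∎

#### Stripe phase: proof of (ii)

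At $p=p_r$, the matrix in Eq. (S10) has expectation value $\Delta<0$ in the vector $(f_-,0)$. This proves the energetic instability. The stripe (8) has $T=\rho=0$ and $\sigma_j=\cos(2kj+2\alpha)$. It therefore has the correct atom number and $\mathcal E=n\Delta/4$.

For the lower bound, we add to $\mathcal E$ the term $-(\Delta/2)\langle n\rho+(n_s-n_p)\sigma\rangle$. It equals $|\Delta|/2$ times the excess atom number per site, so it vanishes for the original field and cannot increase under truncation. Let $\varphi=\mathrm{Im}(X^*Y)$, so that $|\zeta|^2=(1+\rho)^2-\varphi^2$. Using $2\sigma^2=|\zeta|^2+\mathrm{Re}\,\zeta^2$, we find

$$
\mathcal E\ge\frac{n\Delta}{4}+wD^2+\frac n4\Big[(2\mu+\Delta)\|\rho\|^2+|\Delta|\|\varphi\|^2\Big]+\mathcal R,\tag{S15}
$$

$$
\mathcal R=\mathrm{Re}\Big\langle n\beta\rho\zeta+\frac{n\Delta}{4}\zeta^2-\frac\Delta2(n_s-n_p)\zeta\Big\rangle.
$$

Each function $\Phi=\rho\zeta,\ \zeta^2,\ \zeta$ is Lipschitz on the ball and obeys $\Phi(R_kZ)=e^{i\theta}\Phi(Z)$, with $\theta=2k$ or $4k$. In both cases $e^{i\theta}\neq1$, and

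$$
(1-e^{i\theta})\langle\Phi\rangle=\big\langle\Phi(Z_{j+1})-\Phi(R_kZ_j)\big\rangle=O(D).\tag{S16}
$$

Since $|\beta|,|\Delta|\le\mu$, it follows that $|\mathcal R|\le Cn\mu D$, where $C$ depends only on $\Lambda$ and $k$. A minimizer has $\mathcal E\le n\Delta/4$, so Eq. (S15) implies

$$
D\le C\eta,\qquad\mu\|\rho\|^2+|\Delta|\|\varphi\|^2\le C^2\eta\mu.\tag{S17}
$$

At fixed $\Delta/\mu$ this gives $\langle|\zeta|^2\rangle=1+O(\sqrt\eta)$, while Eq. (S16) gives $\langle\zeta^2\rangle=O(\eta)$. Iterating Eq. (S13), we obtain

$$
\langle\sigma_j\sigma_{j+l}\rangle=\tfrac12\langle|\zeta|^2\rangle\cos2kl+\tfrac12\mathrm{Re}\big(e^{2ikl}\langle\zeta^2\rangle\big)+O(|l|\eta).
$$

This is Eq. (9) for the truncated field. Phase coherence on the same scales follows from $\|Z_{j+l}-R_{kl}Z_j\|\le|l|D$.

It remains to undo the truncation. At a truncated site, $U$ drops by at least $\tfrac12\min(G_1,G_2)(|Z|^2-\Lambda^2)^2$. The average drop may be added to the right side of Eq. (S15), and is therefore at most $C^2n\mu\eta/4$. The original and truncated $\sigma$ thus differ by $O(\sqrt\eta)$ in norm, and Eq. (9) holds for the minimizer itself. No constant depends on $M$. ∎

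#### Sound modes of the stripe

At leading order in $\eta$, only the two wells are occupied. We insert $Z_j=c_+e^{ikj}(1,-i)^T+c_-e^{-ikj}(1,i)^T$ into Eq. (S8) and set $n_\pm=n|c_\pm|^2$, which gives

$$
\mathcal E=\frac{\mu}{2n}(n_++n_--n)^2+\frac\Delta n\,n_+n_-.
$$

This is a binary mixture with equal masses $m^*$, and it is miscible for $\Delta<0$. At $n_\pm=n/2$ its two sound speeds satisfy

$$
m^*v_1^2=\mu+\Delta/2,\qquad m^*v_2^2=-\Delta/2.\tag{S18}
$$

The second mode displaces the stripes, and its speed vanishes where the roton gap closes.
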